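\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator*{\Res}{Res}

\title{Algebraic Curves with Logarithmic Arc Length\\ and a Conjecture of Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns real plane algebraic curves whose arc length is the logarithm of an algebraic function. Euler conjectured in 1775 that no such curve exists. We first disprove the conjecture by an explicit quartic, show that no smaller degree is possible, and determine all the quartic counterexamples. We then prove that the conjecture fails on a dense set: every smooth immersed plane arc can be approximated, together with any number of derivatives, by arcs of rational curves whose length is a single logarithm.
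\end{abstract}

\section{Introduction}

The rectification of algebraic curves is one of the oldest sources of transcendental functions. The arc length of an algebraic curve is an abelian integral, and the inverse problem asks which abelian integrals arise in this way. For a given algebraic function $V(v)$, one has to decide whether the underdetermined differential equation
\begin{equation}\label{eq-inverse}
x'(v)^2+y'(v)^2=V(v)^2
\end{equation}
has a solution in real algebraic functions. The integral must be represented exactly, with no additional algebraic term. For instance, the arc of a parabola is a logarithm plus an algebraic function, so the parabola does not solve the problem for $V=1/v$.

In a memoir written in 1775 \cite{Euler590}, Euler stated three theorems for which he had no proof. The first says that every imaginary quantity has the form $a+b\sqrt{-1}$. The second says that the circle is the only algebraic curve whose arcs are expressed simply by circular arcs. Euler later refuted this statement himself \cite{Euler783}. The third is the following.

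\medskip
\noindent\textbf{Euler's conjecture.} \emph{There is no algebraic curve whose arcs are expressed simply by logarithms.}
\medskip

Other cases of \eqref{eq-inverse} have been studied at length. Serret \cite{Serret} imposed the vanishing of residues to construct infinitely many rational curves whose arc is an elliptic integral of the first kind, and a further example was announced by Lipkovski and Popelensky \cite{LP}. The curves with algebraic arc length are the evolutes of algebraic curves; see Humbert \cite{Humbert} and, for parametric curves, Sakkalis and Farouki \cite{SF}. Recently Shapiro and Tahar \cite{ST} reduced the question whether a quadratic differential on a fixed real Riemann surface has the form $dx^2+dy^2$ to a condition on divisors and a condition on periods. Euler's conjecture concerns all branched coverings of the $v$-line at once, and we know of neither a proof nor a refutation of it in the literature.

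Here we show that the conjecture is false. Call a curve \emph{logarithmic} if its arc length is a real constant times the logarithm of a positive algebraic function. The quartic
\[
12(x^2+y^2)^2-4x(x^2+y^2)+y^2=0
\]
is logarithmic (Example \ref{ex-quartic}). It belongs to the classical family of inverses of parabolas. Theorem \ref{th-quartic} shows that four is the least possible degree, and that the logarithmic quartics are indexed, up to similarity, by the rational numbers in $[0,1)$.

Our main result, Theorem \ref{th-dense}, says that every smooth immersed arc is a $C^\infty$ limit of arcs of rational logarithmic curves. Thus for $V=1/v$ the real algebraic solutions of \eqref{eq-inverse}, which Euler expected not to exist, are dense among the smooth solutions on every compact interval of the positive axis.

The proof uses pairs of polynomials $(P,Q)$ that have the same Wronskian as the reciprocal pair. Such a pair is a Legendrian curve in $\PP^3$. The correspondence between Legendrian curves and pairs of functions with the same ramification is well known from the theory of minimal surfaces in the four-sphere \cite{Bryant,Loo}. Lemma \ref{lm-tangent} is an elementary symmetric form of the standard deformation theory of Legendrian submanifolds \cite{Merkulov}. The main work is to control the residues of the arc length form. We make them real by splitting a multiple pole along the real axis. We then make them rational by proving that the residue map is a submersion.

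Section 2 fixes the notation and gives necessary conditions for a curve to be logarithmic. Section 3 treats the curves of least degree. Section 4 studies pairs with equal Wronskians and their residues, and Section 5 proves the density theorem. Some remaining questions are collected in Section 6.

\section{Basic notions and necessary conditions}

By a \emph{curve} we mean an irreducible plane algebraic curve $\cC$ that is defined over $\R$ and has infinitely many real points. Let $X$ be the normalization of its projective closure. It is a compact Riemann surface, and $X(\R)$ is a disjoint union of circles. The meromorphic functions
\[
p=x+iy,\qquad q=x-iy
\]
generate $\C(X)$, have the same degree, and are complex conjugate on $X(\R)$. The arc length $s$ satisfies $ds^2=dp\,dq$.

\begin{definition}
A curve $\cC$ is \emph{logarithmic} if, on some open arc of nonsingular real points, $s=c\log v$, where $c\neq0$ is a real constant and $v$ is a positive function that is algebraic over $\R(\cC)$.
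\end{definition}

This property is invariant under similarities, and a dilation reduces it to the case $c=1$. The reality of $c$ is essential, since on the unit circle $s=-i\log p$.

A quadratic differential with at most a double pole at $t=0$ has the form $(\Lambda t^{-2}+\cdots)\,dt^2$. The number $\Lambda$ does not depend on the local coordinate $t$ and is called the \emph{quadratic residue}.

\begin{lemma}\label{lm-necessary}
Let $\cC$ be a logarithmic curve. Then the following hold.
\begin{enumerate}
\item[(1)] The differential $dp\,dq$ has at most double poles, and its quadratic residues are real and nonnegative.
\item[(2)] The functions $p$ and $q$ have no common pole, and $\deg\cC=2\deg p$.
\item[(3)] The differential $dp$ vanishes at some point of $X(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a finite branched covering of $X$ on which $v$ is meromorphic, $dp\,dq$ pulls back to $c^2(dv/v)^2$, which has the stated properties. At a point of ramification index $e$, pulling back changes the order $o$ into $e(o+2)-2$ and multiplies the quadratic residue by $e^2$. This gives (1).

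(2) At a common pole of $p$ and $q$, the differential $dp\,dq$ would have a pole of order at least four. So there is no common pole, and a generic linear combination of $p$ and $q$ has degree $\deg p+\deg q$. This number is $\deg\cC$.

(3) By (2), $p$ has no pole on $X(\R)$. Suppose that $dp$ has no zero on the component of $X(\R)$ containing the given arc. Then this component is parametrized by arc length, with $x(s)$ and $y(s)$ analytic on $\R$ and of some period $L>0$. On the arc we have $H(x(s),y(s),e^{s/c})=0$, where $H$ is a polynomial whose leading coefficient in the last variable does not vanish identically on $\cC$. By analyticity this holds for all $s\in\R$. Choose $s_0$ at which the leading coefficient is nonzero. Then the nonzero polynomial $H(x(s_0),y(s_0),\cdot)$ has the infinitely many roots $e^{(s_0+jL)/c}$, $j\in\mathbb Z$, a contradiction.
\end{proof}

We also need some notation for polynomials. Let $V_k$ be the space of real polynomials in $z$ of degree at most $k$. For $F,G\in V_k$ put
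\[
F^*(z)=z^kF(1/z),\qquad W(F,G)=F'G-FG'\in V_{2k-2}.
\]
The operation $*$ depends on the ambient space. For Wronskians of elements of $V_k$ it is taken in $V_{2k-2}$, and for products it is taken in $V_{2k}$. Differentiating $(F^*/G^*)(z)=(F/G)(1/z)$ gives
\begin{equation}\label{eq-star}
W(F^*,G^*)=-W(F,G)^*.
\end{equation}

\section{Logarithmic curves of least degree}

In this section we exhibit counterexamples of degree four and show that there are no others of degree at most four.

For a real number $\gamma\ge2$, let $\cC_\gamma$ be the curve parametrized by
\begin{equation}\label{eq-para}
x+iy=\frac1{\gamma^2-(1+it)^2},\qquad t\in\R.
\end{equation}
It is the inverse of the parabola $y^2=4(x-\gamma^2+1)$ in the unit circle, and its equation is
\[
4(\gamma^2-1)(x^2+y^2)^2-4x(x^2+y^2)+y^2=0.
\]

\begin{prop}\label{prop-quartic}
Put $\alpha=\sqrt{1-(\gamma-1)^{-2}}$, $\beta=\sqrt{1-(\gamma+1)^{-2}}$ and $w=t/\sqrt{1+t^2}$. The arc length of $\cC_\gamma$, measured from $t=0$, is
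\begin{equation}\label{eq-length}
s=\frac1{4\gamma}\Big(\beta\log\frac{1+\beta w}{1-\beta w}-\alpha\log\frac{1+\alpha w}{1-\alpha w}\Big).
\end{equation}
The curve $\cC_\gamma$ is logarithmic if and only if $\alpha/\beta\in\Q$.
\end{prop}

\begin{proof}
From \eqref{eq-para} we get
\[
ds=\frac{2\sqrt{1+t^2}\,dt}{\big(t^2+(\gamma-1)^2\big)\big(t^2+(\gamma+1)^2\big)}
=\frac{2\,dw}{(\gamma^2-1)^2(1-\alpha^2w^2)(1-\beta^2w^2)}.
\]
Since $\beta^2-\alpha^2=4\gamma/(\gamma^2-1)^2$, this equals
\[
\frac1{2\gamma}\Big(\frac{\beta^2}{1-\beta^2w^2}-\frac{\alpha^2}{1-\alpha^2w^2}\Big)dw,
\]
and \eqref{eq-length} follows. If $\alpha/\beta$ is rational, then $\exp(4\gamma s/\beta)$ is algebraic. Conversely, if $s=c\log v$ with $v$ algebraic, then the residues of $ds$ on the $w$-line lie in $c\,\Q$. Hence $\alpha/\beta\in\Q$.
\end{proof}

\begin{example}\label{ex-quartic}
For $\gamma=2$ we have $\alpha=0$. Thus the quartic
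\[
x=\frac{t^2+3}{(t^2+1)(t^2+9)},\qquad y=\frac{2t}{(t^2+1)(t^2+9)}
\]
has
\[
ds=\frac{2\,dt}{(t^2+9)\sqrt{1+t^2}},\qquad
s=\frac1{6\sqrt2}\,\log\frac{3\sqrt{1+t^2}+2\sqrt2\,t}{3\sqrt{1+t^2}-2\sqrt2\,t}.
\]
This already disproves Euler's conjecture.
\end{example}

\begin{theorem}\label{th-quartic}
Every logarithmic curve has even degree at least four. Up to similarity, the logarithmic quartics are exactly the curves $\cC_\gamma$ with $\gamma\ge2$ and
\begin{equation}\label{eq-rho}
\gamma^3-3\gamma=2\,\frac{1+\rho^2}{1-\rho^2},\qquad \rho\in\Q\cap[0,1).
\end{equation}
Different values of $\rho$ give curves that are not similar.
\end{theorem}

\begin{proof}
Let $\cC$ be logarithmic. By Lemma \ref{lm-necessary}, $\deg\cC=2\deg p$, and $dp$ vanishes at a real point $x_0$. So $\deg p\ge2$.

Suppose that $\deg p=2$, and translate the curve so that $p(x_0)=0$. Then $1/p$ and $1/q$ have a double pole at $x_0$ and no other pole. The functions $1,1/p,1/q$ are linearly independent, for otherwise $\C(X)=\C(p)$. Some linear combination of them therefore has exactly one simple pole. Hence $X\cong\PP^1$, and there is a real coordinate $t$ with $x_0=\infty$. Write $1/p=a_1(t-t_0)^2+a_0$. By the same independence, $t_0\notin\R$, and after a real affine change of $t$ we have $t_0=i$. After a similarity,
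\[
p=\frac1D,\quad q=\frac1{\bar D},\quad dp\,dq=\frac{4(1+t^2)\,dt^2}{D^2\bar D^2},
\]
where $D=\gamma^2-(1+it)^2$ and $\bar D=\bar\gamma^2-(1-it)^2$ for some $\gamma=a+ib\in\C$.

If $\gamma=0$, then $dp\,dq$ has a triple pole at $t=i$, which is excluded. So $\gamma\neq0$. At the pole $1+it=\gamma$ of $p$ we have $\bar D=-4(1-a)(1-ib)$, and this is nonzero by Lemma \ref{lm-necessary}(2). The quadratic residue $\Lambda$ at this point is given by
\[
1-\frac2\gamma=16\,\Lambda\,(1-a)^2(1-ib)^2 .
\]
Taking imaginary parts gives $2b/|\gamma|^2=-32\Lambda(1-a)^2b$. Since $\Lambda\ge0$, it follows that $b=0$. We may assume $\gamma>0$, and then $\Lambda\ge0$ gives $\gamma\ge2$.

So $\cC$ is similar to some $\cC_\gamma$. In the notation of Proposition \ref{prop-quartic},
\[
\Big(\frac\alpha\beta\Big)^2=\frac{\gamma^3-3\gamma-2}{\gamma^3-3\gamma+2},
\]
so the condition $\rho=\alpha/\beta\in\Q$ is equivalent to \eqref{eq-rho}. Each $\rho\in[0,1)$ determines a unique $\gamma\ge2$. The quadratic residues at the two poles of $p$ are $(\alpha/4\gamma)^2$ and $(\beta/4\gamma)^2$, so their ratio $\rho^2$ is a similarity invariant.
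\end{proof}

\section{Pairs with equal Wronskians and the residue map}

We now describe a family of rational curves whose arc length is a real linear combination of logarithms. We also give a criterion for the coefficients of this combination to vary freely.

For $P,Q\in V_k$ put
\[
B^{\pm}(P,Q)=W(P,Q)\pm W(P^*,Q^*),\qquad
\M_k=\{(P,Q)\in V_k^2:\ B^-(P,Q)=0\}.
\]
Both maps $B^\pm$ are bilinear and alternating. By \eqref{eq-star}, $B^\pm(P,Q)=W(P,Q)\mp W(P,Q)^*$.

\begin{definition}
A polynomial $Q\in V_k$ is \emph{split} if it has $k$ distinct nonzero real roots and is coprime to $Q^*$. It is \emph{nondegenerate} if the space
\[
N(Q)=\{R\in V_k:\ B^+(R,Q)=0\}
\]
has dimension two.
\end{definition}

Note that $Q,Q^*\in N(Q)$. The map $B^+(\cdot,Q)$ takes its values in the space $\{G\in V_{2k-2}:G^*=-G\}$, which has dimension $k-1$. So $Q$ is nondegenerate exactly when this map has the maximal rank $k-1$. This is a Zariski open condition.

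\begin{prop}\label{prop-logs}
Let $(P,Q)\in\M_k$, where $Q$ is split with roots $r_1,\dots,r_k$. Put $\lambda_j=-P(r_j)/Q^*(r_j)$. Then $\sum_j\lambda_j=0$, and the parametrized curve $x+iy=(P/Q)(e^{i\theta})$ satisfies
\[
ds=\pm\, d\sum_{j=1}^k\lambda_j\log\big(1-2r_j\cos\theta+r_j^2\big).
\]
In particular, the curve is logarithmic if $P/Q$ is not constant and all the $\lambda_j$ are rational.
\end{prop}

\begin{proof}
Let $p=P/Q$ and $q=P^*/Q^*$. Then $q(z)=p(1/z)$, so $q=\bar p$ on the unit circle. Since $B^-(P,Q)=0$, we have $dp\,dq=\omega^2$, where
\[
\omega=\frac{W(P,Q)}{QQ^*}\,dz .
\]
This form is regular at infinity and has at most simple poles at the points $r_j$ and $1/r_j$. Its residue at $r_j$ is $\lambda_j$. As $W(P,Q)^*=-W(P,Q)$, it is invariant under $z\mapsto1/z$, so its residue at $1/r_j$ is also $\lambda_j$. Hence $\sum\lambda_j=0$ and
\[
\omega=\sum_j\lambda_j\,d\log\big((z-r_j)(z-1/r_j)\big)=\sum_j\lambda_j\,d\log\big((z-r_j)(z^{-1}-r_j)\big).
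\]
It remains to put $z=e^{i\theta}$.
\end{proof}

To study $\M_k$, consider the symplectic form
\[
\Omega(a,b)=(a_1b_2-a_2b_1)-(a_3b_4-a_4b_3)
\]
on $\C^4$. Associate with $(P,Q)$ the vector $f=(P,Q,P^*,Q^*)$, so that $B^-(P,Q)=\Omega(f',f)$. We call $(P,Q)\in\M_k$ \emph{regular} if $f(z)$ and $f'(z)$ are linearly independent for every $z\in\C$. By the symmetry $z\mapsto1/z$, independence at $z=0$ implies that $f$ has degree exactly $k$ and that $f\wedge f'$ has degree exactly $2k-2$. Regularity thus means that the components of $f\wedge f'$ have no common zero on $\PP^1$, and so it is an open condition.

\begin{lemma}\label{lm-tangent}
Near a regular point $(P,Q)$, the set $\M_k$ is a real analytic manifold. For every $F\in V_{2k}$ with $F^*=-F$ there is a tangent vector $(\dot P,\dot Q)$ at this point such that $h=(\dot P,\dot Q,\dot P^*,\dot Q^*)$ satisfies
\begin{equation}\label{eq-ham}
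\Omega(h,f)=F,\qquad \Omega(h,f')=\tfrac12F' .
\end{equation}
\end{lemma}

\begin{proof}
Consider the linear map
\[
\Psi:V_k^4\to V_{2k}\times V_{2k-2},\qquad \Psi(h)=\big(\Omega(h,f),\ \Omega(h',f)+\Omega(f',h)\big).
\]
The second component is a sum of Wronskians. If $\Psi(h)=(F,G)$, then $G=F'-2\Omega(h,f')$.

Suppose $\Psi(h)=0$. For each $z$, the vector $h(z)$ is orthogonal to the Lagrangian plane spanned by $f(z)$ and $f'(z)$, so it lies in this plane. Hence $h=af+bf'$, where $a$ and $b$ are real rational functions without finite poles, that is, polynomials. Since $f\wedge h=b\,f\wedge f'$ has degree at most $2k$, we have $\deg b\le2$. If $b=0$, then $a$ is constant. Thus $\dim\ker\Psi\le4$. The source and target of $\Psi$ have dimensions $4k+4$ and $4k$, so $\Psi$ is surjective.

Put $h^\dagger=(h_3^*,h_4^*,h_1^*,h_2^*)$. By \eqref{eq-star}, $\Psi(h)=(F,G)$ implies $\Psi(h^\dagger)=(-F^*,G^*)$. Averaging $h$ and $h^\dagger$, we see that every pair $(F,G)$ with $F^*=-F$ and $G^*=G$ is the image of a vector of the form $(\dot P,\dot Q,\dot P^*,\dot Q^*)$. For such a vector, $G$ is the derivative of $B^-$ in the direction $(\dot P,\dot Q)$. So the map $B^-:V_k^2\to\{G:G^*=G\}$ is a submersion at $(P,Q)$, which proves the first assertion. Taking $G=0$ proves the second.
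\end{proof}

\begin{prop}\label{prop-submersion}
Let $(P,Q)\in\M_k$ be regular, with $Q$ split and nondegenerate. Then the locally defined map
\[
\lambda=(\lambda_1,\dots,\lambda_k):\M_k\to\Big\{\lambda\in\R^k:\sum_j\lambda_j=0\Big\}
\]
is a submersion at $(P,Q)$.
\end{prop}

\begin{proof}
Take a tangent vector satisfying \eqref{eq-ham}. The root $r_j$ moves with velocity $-\dot Q(r_j)/Q'(r_j)$. So, with all functions evaluated at $r_j$,
\[
\dot\lambda_j=-\frac{\dot P}{Q^*}+\frac{P\dot Q^*}{Q^{*2}}+\frac{\dot Q}{Q'}\Big(\frac P{Q^*}\Big)'.
\]
At $r_j$ we have $Q=0$ and $W(P^*,Q^*)=W(P,Q)=-PQ'$. Therefore
\[
Q^*\,\Omega(h,f')-(Q^*)'\,\Omega(h,f)=\dot PQ'Q^*-\dot Q\,W(P,Q^*)-\dot Q^*PQ'=-Q'Q^{*2}\dot\lambda_j .
\]
By \eqref{eq-ham} the left side equals $\frac12Q^{*3}(F/Q^{*2})'$. Thus $\dot\lambda_j$ is a fixed nonzero multiple of $(F/Q^{*2})'(r_j)$. It suffices to show that the vectors $(c_j)\in\R^k$ satisfying
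\begin{equation}\label{eq-relation}
\sum_jc_j\,(F/Q^{*2})'(r_j)=0\quad\text{for all $F\in V_{2k}$ with $F^*=-F$}
\end{equation}
form a space of dimension at most one.

For $F\in V_{2k}$ and $G\in V_{2k-2}$ put
\[
\langle F,G\rangle=\sum_j\Res_{z=r_j}\frac{FG\,dz}{Q^2Q^{*2}} .
\]
The form in this sum is regular at infinity, and $z\mapsto1/z$ transforms it into $-F^*G^*dz/(Q^2Q^{*2})$. The residue theorem gives $\langle F,G\rangle=\langle F^*,G^*\rangle$.

Given $(c_j)$ satisfying \eqref{eq-relation}, define $R\in V_k$ by $R/Q=-\sum c_j/(z-r_j)$, so that $\deg R<k$. Put $G=W(R,Q)$. Then $G/Q^2=\sum c_j/(z-r_j)^2$, and the sum in \eqref{eq-relation} is $\langle F,G\rangle$. Hence, for arbitrary $F\in V_{2k}$,
\[
\langle F,G-G^*\rangle=\langle F-F^*,G\rangle=0 .
\]
Since $F$ can be prescribed arbitrarily modulo $Q^2$, the polynomial $G-G^*$ is divisible by $Q^2$. Its degree is at most $2k-2$, so it is zero. This says that $R\in N(Q)$. Now $N(Q)$ has dimension two and contains $Q$, which has degree $k$. So its elements of degree less than $k$ form a line, and the assertion follows.
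\end{proof}

\section{Density of logarithmic curves}

We first approximate a given arc by a curve of a special kind, parametrized by a trigonometric polynomial. This curve is not logarithmic, but it defines a point of some $\M_k$. We then show that Propositions \ref{prop-logs} and \ref{prop-submersion} apply at points arbitrarily close to it.

\begin{definition}\label{def-admissible}
Let $d\ge1$ and $n\ge d+2$. A pair
\[
A=\prod_{j=1}^d(z-a_j)\in V_d,\qquad u=\sum_{l=d+1}^nu_l\,(z^l-z^{-l})\qquad(a_j,u_l\in\R)
\]
is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(a)] $A$ is split and nondegenerate in $V_d$, and $A(0)^2\ne1$;
\item[(b)] $W(A,A^*)$ does not vanish at $0$, $1$ or $-1$;
\item[(c)] $u_n\neq0$, and $u$ has no zero in common with $W(A,A^*)$.
\end{enumerate}
\end{definition}

Given an admissible pair, put $g=A^*/A$ and $m=n+d$. The exponents of $z^{-d}A^{*2}$ lie in $[-d,d]$, so $z^{-d}A^{*2}u$ has no constant term. Hence there is a real Laurent polynomial $p=\sum_{l\ne0}p_lz^l$ such that, with $q(z)=p(1/z)$,
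\begin{equation}\label{eq-trig}
dp=z^{-d}A^{*2}u\,\frac{dz}z,\qquad dq=z^{-d}A^{2}u\,\frac{dz}z=\frac{dp}{g^2}.
\end{equation}
Both $p$ and $q$ have poles of order exactly $m$ at $0$ and at $\infty$. Since $g(0)^2=A(0)^{-2}\ne1$, the function $p-q$ also has a pole of order exactly $m$ at $0$.

Throughout this section $I=[\pi/3,2\pi/3]$, and functions of $z$ are regarded as functions on $I$ by putting $z=e^{i\theta}$.

\begin{lemma}\label{lm-approx}
Let $\Gamma:I\to\C$ be a smooth immersion and let $\nu\ge1$. There are admissible pairs for which $dp/d\theta$ is arbitrarily close to $\Gamma'$ in $C^\nu(I)$.
\end{lemma}

\begin{proof}
For each $d\ge0$, the functions $\sin l\theta$ with $l>d$ span a dense subspace of $C^\nu(I,\R)$. Indeed, a continuous functional that annihilates them is a distribution supported in $I$. Its odd periodic extension is a trigonometric polynomial that vanishes near $0$, so it is zero.

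For real $r\neq0,\pm1$ let $b_r=(1-rz)/(z-r)$. Then $|b_r|=1$ on $I$ and $b_{1/r}=1/b_r$. So the closure $\mathcal G$ in $C^\nu(I)$ of the set of finite products of the $b_r$ is a group. For $0<r<1$ and $\tau\in\R$, it contains
\[
\lim_{j\to\infty}\big(b_{r+\tau/j}/b_r\big)^j=\exp\big(\tau\,\partial_r\log b_r\big)=\exp(-2i\tau\chi_r),
\]
where
\[
\chi_r=\frac{\sin\theta}{1-2r\cos\theta+r^2}=\sum_{l\ge1}r^{l-1}\sin l\theta .
\]
A functional that annihilates every $\chi_r$ annihilates every $\sin l\theta$. So the $\chi_r$ span a dense subspace, and $\mathcal G$ contains $e^{i\chi}$ for every smooth real function $\chi$ on $I$. We can therefore choose $a_1,\dots,a_d$ so that $g=\prod b_{a_j}$ is close to $\Gamma'/|\Gamma'|$.

Conditions (a) and (b) hold for all $(a_1,\dots,a_d)$ outside a proper algebraic subset of $\R^d$. For (b), note that the values of $g'/g$ at $0,1,-1$ are
\[
\sum_j(a_j^{-1}-a_j),\qquad-\sum_j\frac{1+a_j}{1-a_j},\qquad\sum_j\frac{1-a_j}{1+a_j}.
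\]
Nondegeneracy is Zariski open and invariant under scaling, so it suffices to find one nondegenerate element of $V_d$. The constant $1$ is such an element, because $B^+(R,1)=R'-(R')^*$ vanishes only when $R'$ is a constant multiple of $z^{d-1}$. The remaining conditions in (a) are clearly generic. So (a) and (b) hold after a small change of the $a_j$.

On the unit circle, \eqref{eq-trig} reads
\[
\frac{dp}{d\theta}=-2\,g\,|A|^2\sum_{l=d+1}^nu_l\sin l\theta .
\]
By the first paragraph, we can choose $n\geq d+2$ and the $u_l$ so that $-2|A|^2\sum u_l\sin l\theta$ is close to $|\Gamma'|$. Finally, $z^{d+1}-z^{-d-1}$ and $z^{d+2}-z^{-d-2}$ have no common zeros other than $\pm1$. In view of (b), a small change of the $u_l$ gives (c).
\end{proof}

Now fix an admissible pair, and put
\[
k=2m+d,\qquad Q=z^mA,\qquad P=Qp .
\]
Then $P,Q\in V_k$, and in this space $Q^*=z^mA^*$ and $P^*=Q^*q$. Both $P(0)$ and $P^*(0)$ are nonzero. By \eqref{eq-trig},
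\begin{equation}\label{eq-W0}
W_0:=Q^2p'=Q^{*2}q'=z^{2m-d-1}A^2A^{*2}u .
\end{equation}
So $W(P,Q)=W(P^*,Q^*)=W_0$, and $(P,Q)\in\M_k$. The polynomial $W_0$ vanishes at $0$ to order exactly $m-1$.

\begin{lemma}\label{lm-regular}
We have $W(P^*,P)(0)\neq0$, and the point $(P,Q)$ is regular.
\end{lemma}

\begin{proof}
Let $\kappa=g'(0)/g(0)$, which is nonzero by (b). Comparing the first two terms of the expansions of $q'$ and $p'/g^2$ at $0$, we find
\[
\frac{P^*}P=\frac{gq}p=\frac1{g(0)}\Big(1-\frac{m+1}{m-1}\,\kappa z+O(z^2)\Big).
\]
This proves the first assertion, and hence the independence of $f(0)$ and $f'(0)$.

For $z\ne0$, use the minors $W_0$ and $W(Q,Q^*)=z^{2m}W(A,A^*)$. The second does not vanish at a root of $AA^*$, because these roots are simple. By (c) and \eqref{eq-W0}, the two minors have no common zero with $z\ne0$.
\end{proof}

The next lemma is the key step. Replacing $Q$ by $Q+\tau P$ amounts to a M\"obius transformation of the curve, and it does not leave $\M_k$.

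\begin{lemma}\label{lm-nondegenerate}
For all but finitely many $\tau\in\R$, the polynomial $Q_\tau=Q+\tau P$ has $k$ distinct nonzero complex roots, is coprime to $Q_\tau^*$, and is nondegenerate.
\end{lemma}

\begin{proof}
For $\tau\ne0$, the roots of $Q_\tau$ are the roots of $A$ and the $2m$ solutions of $p=-1/\tau$. The roots of $Q^*_\tau$ are those of $A^*$ and the solutions of $q=-1/\tau$. Since $p-q$ is not identically zero, the first two assertions follow.

Suppose that the last assertion fails. Then the $\R[\tau]$-linear map $B^+(\cdot,Q_\tau)$ on $V_k\otimes\R[\tau]$ has a kernel of rank at least three. This kernel is a direct summand, since the quotient by it is torsion free. So the values at $\tau=0$ of its elements form a space of dimension at least three. We obtain a contradiction by showing that for every element
\[
R_\tau=R_0+\tau R_1+\cdots
\]
of the kernel, $R_0$ lies in the span of $Q$ and $Q^*$. Put
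\[
\varphi=R_0/Q,\qquad\psi=R_0^*/Q^*=\varphi(1/z),\qquad\sigma=\varphi'/p' .
\]

\smallskip
\emph{Step 1: the polar parts of $\varphi$.} The equation $B^+(R_0,Q)=0$ says that $Q^2\varphi'+Q^{*2}\psi'=0$. By \eqref{eq-W0}, this gives $\psi'=-\sigma q'$. The coefficient of $\tau$ in $B^+(R_\tau,Q_\tau)=0$ gives
\[
-B^+(R_1,Q)=B^+(R_0,P)=Q^2(\varphi'p-\varphi p')+Q^{*2}(\psi'q-\psi q')=W_0H,
\]
where $H=\sigma(p-q)-\varphi-\psi$. The left side is divisible by $z^{m-1}$, so $H$ is regular at $0$. But $H'=(p-q)\sigma'$, and $p-q$ has a pole of order $m$ at $0$. Hence
\[
\sigma=\sigma_0+O(z^{m+1})\qquad\text{for some }\sigma_0\in\R .
\]
It follows that $\varphi-\sigma_0p$ and $\psi+\sigma_0q$ are regular at $0$. The second statement means that $\varphi+\sigma_0p$ is regular at $\infty$.

\smallskip
\emph{Step 2: the form of $\varphi$.} Let
\[
\hat p=-\sum_l\operatorname{sgn}(l)\,p_lz^l,\qquad \hat q(z)=\hat p(1/z),\qquad \hat u=-\sum_{l=d+1}^nu_l(z^l+z^{-l}).
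\]
By Step 1, $\varphi-\sigma_0\hat p$ is regular at $0$ and $\infty$. So it equals $S/A$ for some $S\in V_d$.

All exponents of $u$ exceed $d$ in absolute value, so multiplication by $z^{-d}A^{*2}$ preserves their signs. Therefore
\[
d\hat p=z^{-d}A^{*2}\hat u\,\frac{dz}z,\qquad d\hat q=-z^{-d}A^2\hat u\,\frac{dz}z .
\]
Thus $Q^2\hat p'+Q^{*2}\hat q'=0$, that is, $Q\hat p\in N(Q)$. Consequently $z^mS=R_0-\sigma_0Q\hat p$ lies in $N(Q)$, which means that $S\in N(A)$. By (a), $S$ is a linear combination of $A$ and $A^*$. So there are constants $c_1,c_2$ with
\[
\varphi=\sigma_0\hat p+c_1g+c_2,\qquad\psi=\sigma_0\hat q+c_1/g+c_2 .
\]
Since $g\,dq=dp/g$, we obtain
\begin{equation}\label{eq-energy}
\Res_{z=0}\,(\varphi\,dq-\psi\,dp)=\sigma_0\Res_{z=0}\,(\hat p\,dq-\hat q\,dp)=2\sigma_0\sum_l|l|\,p_l^2 .
\end{equation}

\smallskip
\emph{Step 3: this residue vanishes.} Take $\tau$ for which the first two assertions hold, and consider
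\[
\eta_\tau=\frac{R_\tau}{Q_\tau}\,d\Big(\frac{P^*}{Q^*_\tau}\Big)-\frac{R^*_\tau}{Q^*_\tau}\,d\Big(\frac{P}{Q_\tau}\Big).
\]
Integrating the second term by parts, we see that the residue of $\eta_\tau$ at a root of $Q_\tau$ is the value there of
\[
\frac{R_\tau W(P^*,Q_\tau^*)+P\,W(R_\tau^*,Q_\tau^*)}{Q_\tau'\,Q_\tau^{*2}}
=\frac{R_\tau W(P,Q_\tau)-P\,W(R_\tau,Q_\tau)}{Q_\tau'\,Q_\tau^{*2}} .
\]
The last numerator equals $Q_\tau W(P,R_\tau)$, so the residue is zero. The form $\eta_\tau$ changes sign under $z\mapsto1/z$, so its residues at the roots of $Q_\tau^*$ vanish as well.

Fix a small circle about $0$, with no root of $AA^*$ on it or inside it. For small $\tau\neq0$ the integral of $\eta_\tau$ over this circle is zero. As $\tau\to0$, $\eta_\tau$ tends to $\varphi\,dq-\psi\,dp$ uniformly on the circle. So the residue \eqref{eq-energy} is zero. The $p_l$ are real and not all zero, whence $\sigma_0=0$ and $R_0=c_1Q^*+c_2Q$.
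\end{proof}

The roots of $Q_\tau$ need not be real. To obtain real roots we move in a different direction.

\begin{lemma}\label{lm-real}
Every neighborhood of $(P,Q)$ in $\M_k$ contains a point whose second component has $k$ distinct real roots.
\end{lemma}

\begin{proof}
For $(\tilde P,\tilde Q)\in\M_k$ near $(P,Q)$, the functions $\xi=\tilde Q/\tilde P$ and $\zeta=\tilde Q^*/\tilde P^*$ are holomorphic in a fixed disc about $0$. They satisfy
\begin{equation}\label{eq-xizeta}
\zeta'=(\tilde P/\tilde P^*)^2\,\xi' .
\end{equation}
At $(P,Q)$ itself, $\xi=az^m+\cdots$ and $\zeta=bz^m+\cdots$, where $a\neq0$ and $b=a\,(P(0)/P^*(0))^2$.

We claim that the map
\[
(\tilde P,\tilde Q)\mapsto\big(\xi\bmod z^m,\ \zeta(0)\big)\in\R^{m}\times\R
\]
is a submersion at $(P,Q)$. This amounts to saying that $\dot Q\bmod z^m$ and $\dot Q^*(0)$ can be prescribed arbitrarily for a tangent vector $(\dot P,\dot Q)$. Since $z^m$ divides $Q$ and $Q^*$, equations \eqref{eq-ham} give
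\[
F\equiv-P\dot Q+P^*\dot Q^*,\qquad\tfrac12F'\equiv-P'\dot Q+(P^*)'\dot Q^*\pmod{z^{m-1}} .
\]
Eliminating $\dot Q^*$, we get
\[
W(P^*,P)\,\dot Q\equiv\tfrac12P^{*3}\,(F/P^{*2})'\pmod{z^{m-1}} .
\]
Since $m\le k$, the condition $F^*=-F$ does not restrict $F\bmod z^m$. By Lemma \ref{lm-regular}, we can prescribe $\dot Q\bmod z^{m-1}$ by choosing the derivative of $F/P^{*2}$. We can then prescribe $\dot Q^*(0)$ by choosing $F(0)$. For the remaining coefficient, use the substitutions
\[
G(z)\mapsto(1+\varepsilon z)^k\,G\Big(\frac{z+\varepsilon}{1+\varepsilon z}\Big)
\]
on $V_k$. They commute with $*$ and preserve $\M_k$. Their derivative at $\varepsilon=0$ is a tangent vector with $\dot Q\equiv mA(0)z^{m-1}\pmod{z^m}$ and $\dot Q^*(0)=0$. This proves the claim.

Let $T(w)=(w-1)(w-2)\cdots(w-m)$. By the claim, for small $\delta>0$ there are points $(P_\delta,Q_\delta)\in\M_k$, tending to $(P,Q)$ as $\delta\to0$, such that
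\[
\xi_\delta(z)\equiv a\,\delta^mT(z/\delta)\pmod{z^m},\qquad\zeta_\delta(0)=b\,\delta^mT(0).
\]
Then $\delta^{-m}\xi_\delta(\delta w)\to aT(w)$ locally uniformly in $w\in\C$. By \eqref{eq-xizeta} and the choice of $\zeta_\delta(0)$, also $\delta^{-m}\zeta_\delta(\delta w)\to bT(w)$. Counting sign changes, we see that for small $\delta$ each of $Q_\delta$ and $Q_\delta^*$ has $m$ distinct positive roots of size $O(\delta)$. So $Q_\delta$ has $m$ small and $m$ large positive roots. It also has $d$ real roots near the simple roots of $A$. In total it has $2m+d=k$ distinct real roots.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th-dense}
Let $\Gamma:[s_0,s_1]\to\R^2$ be a smooth arc parametrized by arc length, and let $\nu\ge1$ and $\varepsilon>0$. Then there are real algebraic functions $x(v),y(v)$, analytic on $[e^{s_0},e^{s_1}]$, which parametrize an arc of a rational curve and satisfy
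\[
x'(v)^2+y'(v)^2=\frac1{v^2},\qquad
\big\|\big(x(e^s),y(e^s)\big)-\Gamma(s)\big\|_{C^\nu[s_0,s_1]}<\varepsilon .
\]
\end{theorem}

\begin{proof}
Extend $\Gamma$ to a smooth unit speed arc on $J=[s_0-1,s_1+1]$, and identify $J$ with $I$ by an increasing affine map. By Lemma \ref{lm-approx}, there is an admissible pair such that a translate of $p(e^{i\theta})$ is as close to $\Gamma$ in $C^\nu$ as we wish. Let $(P,Q)\in\M_k$ be the associated point. It is regular by Lemma \ref{lm-regular}, and $Q$ has no zero on the unit circle.

Choose a connected open neighborhood $U$ of $(P,Q)$ in $\M_k$ that consists of regular points. By Lemma \ref{lm-tangent} it is a real analytic manifold. If $U$ is small, then $\tilde P/\tilde Q$ is close to $p$ in $C^\nu(I)$ for every $(\tilde P,\tilde Q)\in U$.

Consider the points of $U$ at which $\tilde Q$ is nondegenerate, has $k$ distinct nonzero roots, and is coprime to $\tilde Q^*$. They form the complement of an analytic subset of $U$. This subset is proper, by Lemma \ref{lm-nondegenerate} applied with small $\tau$, so its complement is dense. The points at which $\tilde Q$ has $k$ distinct real roots form an open subset of $U$, which is nonempty by Lemma \ref{lm-real}. Hence $U$ contains a point at which $\tilde Q$ is both split and nondegenerate.

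By Proposition \ref{prop-submersion}, there is a nearby point of $U$ at which $\tilde Q$ is still split and all the $\lambda_j$ are rational. Let $\tilde\Gamma$ be the corresponding translate of $(\tilde P/\tilde Q)(e^{i\theta})$. It is an immersion close to $\Gamma$, and its coordinates are real rational functions of $\tan(\theta/2)$. So it lies on a rational curve. Let $\tilde s$ be its arc length, regarded as a function on $J$ with $\tilde s(s_0)=s_0$. By Proposition \ref{prop-logs},
\[
v:=e^{\tilde s}=\text{const}\cdot\Big(\prod_j\big(1-2r_j\cos\theta+r_j^2\big)^{\lambda_j}\Big)^{\pm1}.
\]
This is an algebraic function of $\tan(\theta/2)$ with nonvanishing derivative. So the coordinates of $\tilde\Gamma$ are analytic algebraic functions $x(v),y(v)$, and $x'^2+y'^2=1/v^2$.

Finally, as $\tilde\Gamma$ tends to $\Gamma$ in $C^\nu(J)$, the function $\tilde s$ tends to the identity in $C^\nu(J)$. So $(x(e^s),y(e^s))=\tilde\Gamma(\tilde s^{-1}(s))$ is defined on $[s_0,s_1]$ and tends to $\Gamma$ in $C^\nu[s_0,s_1]$.
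\end{proof}

\begin{cor}
There are rational logarithmic curves of arbitrarily large degree.
\end{cor}

\begin{proof}
Apply Theorem \ref{th-dense} to an arc that crosses a line transversally at arbitrarily many distinct points, and use B\'ezout's theorem.
\end{proof}

\begin{remark}
The theorem has no analogue for closed immersed curves. The proof of Lemma \ref{lm-necessary}(3) shows that the continuation of a logarithmic arc always reaches a cusp. In our construction $dp$ vanishes at $z=\pm1$, and these points lie outside the arc $\theta\in I$.
\end{remark}

\section{Questions for further study}

Theorem \ref{th-quartic} classifies the logarithmic curves of degree four. Degree six is the next case, and there curves of positive genus also have to be considered. The proof of Theorem \ref{th-dense} gives no bound on the common denominator of the $\lambda_j$. It would be interesting to know how fast this denominator must grow as $\varepsilon\to0$.

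The general inverse problem \eqref{eq-inverse} is not settled here. Every curve constructed in this paper has an axis of symmetry, and we use this symmetry to make the residues real. We do not know whether there is a logarithmic curve without an axis of symmetry.

\end{document}
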